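\documentclass[pra,onecolumn,amsmath,amssymb,aps]{revtex4-2}

\usepackage[left=2cm,right=2cm,top=20mm,bottom=20mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\SX}{\mathcal{S}_X}
\newcommand{\SZ}{\mathcal{S}_Z}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Hash-Yoked Surface Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Concatenating high-rate codes over the surface code shrinks a quantum memory without giving up planar nearest-neighbor connectivity. The multi-yoked surface code of Hirai and Suzuki is estimated to be 4 to 4.5$\times$ denser than the unyoked one in the teraquop regime, but it reserves a third of its area for workspaces and over a third of the remaining patches for redundancy. In this work, we reduce both costs by introducing \textit{hash-yoked surface codes}. First, we replace the top-level chain code with a random CSS code and measure only a few freshly drawn stabilizers at each yoking. A hook error is then no more harmful than any other fault of the same probability. Second, we use this tolerance to perform all checks in one thin workspace that serves two rows of patches at once. We prove a closed-form bound on the logical error rate in a patch-level noise model that includes hook errors, measurement errors, and errors arising between checks, without using soft information. With patch error rates taken from the SI1000 fit of Hirai and Suzuki, the bound gives a memory 5.1 to 6.2$\times$ denser than the unyoked surface code over the range in which theirs is 4 to 4.5$\times$ denser. At their operating point, a logical qubit takes 330 physical qubits instead of 463. The bound assumes most-likely-error decoding, and we report no simulations.
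\end{abstract}

\maketitle

\section{Introduction}
A large fault-tolerant algorithm keeps many of its logical qubits idle for long periods, so the cost of storage strongly affects the size of the machine. The surface code~\cite{dennis,fowler} suits planar devices with nearest-neighbor couplers, but it stores information inefficiently. Under the SI1000 noise model at a physical error rate of $10^{-3}$, it needs about 1700 physical qubits per logical qubit to reach the teraquop regime, that is, a logical error rate of $10^{-15}$ per round or less.

Concatenation lowers this cost on the same hardware. Yoked surface codes~\cite{yoked} measure the checks of an outer parity check code by lattice surgery and nearly triple the density. Low \textit{et al.}~\cite{low} yoke a dense packing of twist defects and estimate a factor of up to 4.5 under uniform depolarizing noise, in the limit of large size and distance. Hirai and Suzuki~\cite{multi} stack three levels of yokes and estimate a factor of 4 to 4.5 under SI1000 noise. These are the highest teraquop densities that we know of for planar memories built from surface codes. Other planar approaches include asymptotic constructions~\cite{pattison,line}, small concatenated codes for present devices~\cite{stitched}, denser color codes~\cite{shutty}, and tile codes based on iSWAP gates~\cite{tile}.

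In this work, we propose \textit{hash-yoked surface codes}, which are 1.3 to 1.4$\times$ denser than the three-yoked code of Ref.~\cite{multi} in the teraquop regime and gain more at lower error rates. The natural way to raise the density is to use a longer and stronger outer code, and two obstacles stand in the way. First, such a code has many checks, and each of them can spread a single fault over many patches. Second, the workspace that measures these checks safely and often enough can take more area than the code saves.

We remove the first obstacle by hashing. The lower two levels of our outer code are iceberg and chain codes, as in Ref.~\cite{multi}. The third level is a random CSS code, of which we measure only about twenty random stabilizers per yoking and Pauli type. Such measurements respond to a high-weight error just as they do to a single-patch error. What matters is therefore the entropy of the faults and not their weight. Hook errors need not be eliminated, and the number of measurements need not grow with the number of stabilizer generators.

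This also removes the second obstacle. Our workspace is only three lattice spacings wider than a patch, whereas the wide workspace of Ref.~\cite{multi} is four patches wide. We further spread each outer block over two rows and place the workspace between them, which halves the spacetime volume of a check.

Our main result, Theorem~\ref{thm:main}, bounds the logical error rate of this memory at finite size. The bound can be evaluated with a pocket calculator, so neither sampling nor extrapolation is needed for the outer code. It covers three types of faults that the simulation in Ref.~\cite{multi} leaves out. With the inner-code error rates of that paper, we obtain density gains of $5.1$, $6.2$, and $9.1$ over the unyoked surface code at logical error rates of $10^{-15}$, $3\times10^{-17}$, and $10^{-20}$. The corresponding gains of the three-yoked code are $4.0$, $4.5$, and $5.4$.

Finally, we note the limits of this result. The theorem concerns a stochastic model of logical faults on the patches, and the constants of that model come from published fits. It is not a circuit-level proof. It also assumes a decoder that finds the most likely set of faults, for which we give no efficient algorithm. As in Ref.~\cite{multi}, the memory is cold storage and has no hallways for loading.

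Section~\ref{sec:prelim} fixes the notation and recalls hashing. Section~\ref{sec:existing} reviews multi-yoked surface codes and identifies where their qubits are spent. Section~\ref{sec:method} presents the construction and proves the bound. Section~\ref{sec:results} evaluates the bound and the density, and Section~\ref{sec:discussion} lists open questions.

\section{Preliminary}
\label{sec:prelim}

\subsection{Surface Codes and Lattice Surgery}
We write $d$ for the distance of an inner surface-code patch and $p(d)$ for its logical error rate per round. A \textit{slot} consists of $d$ rounds. We count two physical qubits per unit area, so that a patch has $2d^2$ qubits. Ref.~\cite{low} shows that lattice surgery fits in this footprint, and we also give the padded count $2(d+1)^2$ in Sec.~\ref{sec:density}.

We use the standard costs of lattice surgery~\cite{horsman,litinski}. A corridor measures a product of Z operators, or of X operators, on patches along either of its sides in one slot. Disjoint segments of the corridor work in parallel, and we call the checks measured in one slot a \textit{layer}. Given an adjacent free tile, a patch can move into it in one slot or rotate in place in three slots~\cite{litinski}. It can also move and rotate together in two slots~\cite{yoked,multi}.

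A corridor introduces two faults of its own. An error string running along the time direction flips the outcome, which is a \textit{measurement error}. A string running across the corridor applies the part of the measured operator that lies on one side of the string, which is a \textit{hook error}. In particular, X checks produce X-type hook errors, and Z checks produce Z-type ones.

\subsection{CSS Codes and Hashing}
We identify a product of X operators, or of Z operators, on $N$ patches with a vector in $\F^N$. A CSS code is a pair of mutually orthogonal subspaces $\SX,\SZ\subset\F^N$, and it encodes $k=N-\dim\SX-\dim\SZ$ qubits. An X error $e$ flips the outcome of a check $z\in\SZ$ when $z\cdot e=1$. It has zero syndrome when $e\in\SZ^\perp$, and it is harmless when $e\in\SX$.

Hashing~\cite{bdsw} rests on the following fact. If $e\notin\SZ^\perp$ and $z$ is uniform in $\SZ$, then $z\cdot e$ is a uniform bit, whatever the weight of $e$. We combine this fact with random CSS codes~\cite{cs}, Gallager's bounding technique~\cite{gallager}, and the decomposition into error events used for convolutional codes~\cite{viterbi}. Fault-tolerant error correction with fewer measurements than stabilizer generators was developed in Refs.~\cite{drs,anker}. Ref.~\cite{kann} studies hashing with inner syndromes as side information when the measurements are ideal. Our contribution is a planar memory built on these ideas, together with a bound that includes its hook and measurement errors and is sharp enough to be useful at practical sizes.

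\section{Existing Work: Multi-Yoked Surface Codes}
\label{sec:existing}

\subsection{Multi-Yoked Surface Codes}
The outer code of Ref.~\cite{multi} has three levels. Level 1 consists of $[[n_0,n_0-2,2]]$ iceberg codes. Each higher level is a \textit{chain code}, whose checks repeat a small seed pattern over several blocks of the level below. The benchmark is a $[[256,166,8]]$ code. Its SI1000 logical error rate per round and logical qubit, and that of an unyoked patch, are fitted there as
\begin{align}
\log_{10}p_{\rm three}(d)&=-2.8747d+12.2164,\label{eq:fit3}\\
\log_{10}p(d)&=-0.4661d-1.566.\label{eq:fit0}
\end{align}
At the operating point $d=10$, Eq.~\eqref{eq:fit3} gives $p_*=10^{-16.53}\approx3\times10^{-17}$.

According to the stated layout parameters, a module has twelve rows of data patches, two narrow workspaces of one row each, and a wide workspace of four rows. The number of physical qubits per logical qubit is therefore
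\begin{equation}
Q_{\rm three}=2d^2\times\frac{18}{12}\times\frac{256}{166},
\label{eq:Qthree}
\end{equation}
which is 463 at $d=10$. If $d$ is treated as continuous, Eqs.~\eqref{eq:fit3}--\eqref{eq:Qthree} give density gains of $4.0$ at $10^{-15}$ and $4.5$ at $p_*$. This reproduces the reported range, and we adopt the same accounting. The three module types together store $36\times166=5976$ logical qubits.

\subsection{Open Questions We Address}
Both overhead factors in Eq.~\eqref{eq:Qthree} are near $1.5$. Repeating the level-3 seed over more blocks improves the second only to $128/104$, which leaves 369 qubits per logical qubit at $d=10$ even if the error rate did not rise. The first factor is mostly due to the wide workspace, whose purpose is to preserve the fault distance against hook errors. We therefore ask whether the outer code can correct hook errors as ordinary faults, so that the wide workspace can be dropped.

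Ref.~\cite{multi} also asks how to construct the higher levels systematically and how to evaluate a teraquop memory without massive sampling. Its simulation takes the outer checks to be perfect and omits hook errors and errors that occur between the checks of one yoking. None of these faults is negligible for long checks in a thin workspace, so our analysis must include all of them.

\section{Hash-Yoked Surface Codes}
\label{sec:method}
We first define the outer code and its layout. We then state the noise model, bound the entropy that levels 1 and 2 leave unresolved, and prove that level 3 removes it.

\subsection{Outer Code}
Let $n_0=2^m\geq8$. A level-1 block has $n_0$ patches, labeled by $j\in\F^m$, and its check is the all-ones vector on the block. A level-2 block consists of $n_1$ level-1 blocks and has $n=n_0n_1$ patches. It has $m$ checks, the $i$-th of which acts on the patches with $j_i=1$ in all of its level-1 blocks. This is a chain code whose seed is the check matrix of a Hamming code. An outer block consists of $n_2$ level-2 blocks and has $N=nn_2$ patches.

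Let $\Lo\subset\F^N$ be the span of all level-1 and level-2 checks, so that $\dim\Lo=n_2(n_1+m)$. Any two of these checks, equal or not, overlap on a multiple of $n_0/4$ patches. Hence $\Lo\subset\Lo^\perp$, and we can use $\Lo$ for both Pauli types.

Level 3 adds $r$ generators of each type. We draw $\SX$ uniformly among the subspaces of dimension $\dim\Lo+r$ with $\Lo\subset\SX\subset\Lo^\perp$. We then draw $\SZ$ uniformly among the subspaces of the same dimension with $\Lo\subset\SZ\subset\SX^\perp$. The number of choices for $\SZ$ does not depend on $\SX$. The pair is therefore uniform among all admissible pairs, and its distribution is symmetric under exchanging X and Z. The code stays fixed during storage and encodes
\begin{equation}
k=N-2n_2(n_1+m)-2r
\label{eq:k}
\end{equation}
logical qubits. We need only the following property.

\begin{prop}\label{prop:code}
Fix $\SX$ and a vector $e\notin\SX$. Then $\Pr[e\in\SZ^\perp\mid\SX]\leq2^{-r}$.
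\end{prop}

\begin{proof}
If $e\notin\Lo^\perp$, the probability is zero. Otherwise, $z\mapsto z\cdot e$ is a linear functional on $V=\SX^\perp/\Lo$, and it is nonzero because $e\notin\SX=(\SX^\perp)^\perp$. The space $\SZ/\Lo$ is a uniform $r$-dimensional subspace of $V$. Choosing a basis one vector at a time, we find that it lies in the kernel of the functional with probability $\prod_{i=0}^{r-1}(|V|/2-2^i)/(|V|-2^i)\leq2^{-r}$.
\end{proof}

The vector $e$ may depend arbitrarily on $\SX$ and on the X checks that are measured. This is the key to hook errors: an X-type hook error is determined by an X check, whereas the randomness that detects it belongs to the Z checks.

\subsection{Workspace Design and Yoking Schedule}
\label{sec:layout}
An outer block occupies two adjacent rows of $N/2$ patches. Each level-1 block takes $n_0/2$ consecutive columns of both rows, and each level-2 block takes $n/2$. We stack $M$ outer blocks and add a single horizontal workspace of width $w$, where $d\leq w\leq2d$. The number of physical qubits per logical qubit is
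\begin{equation}
Q=2d^2\times\left(1+\frac{w}{2Md}\right)\times\frac{N}{k}.
\label{eq:Q}
\end{equation}

During a \textit{visit}, the workspace lies between the two rows of one block and measures checks of one Pauli type. A Z visit consists of the following $c=c_3+1+m$ layers, in this order:
\begin{enumerate}[label=(\roman*)]
\item $c_3$ level-3 layers, each measuring one check drawn uniformly and independently from $\SZ$;
\item one layer measuring all level-1 checks in parallel;
\item $m$ layers, the $i$-th of which measures the $i$-th check of every level-2 block in parallel.
\end{enumerate}
An X visit is the same with $\SX$ in place of $\SZ$. We will take $c_3$ much smaller than $r$, so no visit reads the full syndrome.

The workspace makes Z visits while traveling down the stack and X visits while traveling up. Each visit is followed by six slots of rearrangement. The trailing row of the visited block rotates in place (three slots), its leading row crosses the workspace while rotating (two slots), and the nearer row of the next block crosses without rotating (one slot). At either end of the stack, the two rows of the last block instead rotate in place one after the other (six slots), and the workspace reverses direction. Every row thus rotates exactly once between two visits, so it always presents the required boundary. The schedule has a period of
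\begin{equation}
T=2M(c+6)
\end{equation}
slots, in which every block receives one Z visit and one X visit.

\subsection{Noise Model and Decoder}
\label{sec:model}
The inner decoder is run first, and its logical failures are the faults seen by the outer code. We describe the X sector of one outer block, where a layer is an ideal measurement at the end of its slot and the following faults occur.
\begin{enumerate}[label=(\roman*)]
\item \textit{Data errors.} Each patch suffers an X error with probability $\eps$ in every slot, including the slots of a visit.
\item \textit{Measurement errors.} The outcome of a level-1, level-2, or level-3 Z check is flipped with probability $n_0\eps$, $n\eps$, or $N\eps$, respectively.
\item \textit{Hook errors.} Every layer of X checks has $3N/2$ hook locations, each faulty with probability $\eps_h$. A faulty location applies X to a set of patches, which may be any function of the X checks in that layer.
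\end{enumerate}
The locations fail independently of one another and of the random draws of the code and checks. The Z sector is the mirror image, and the two sectors may be correlated in any way. We relate $\eps$ and $\eps_h$ to $p(d)$ in Sec.~\ref{sec:setting}.

A memory experiment starts in the code space, runs for $K$ periods, and ends with an ideal syndrome measurement. We define the logical error rate as
\begin{equation}
p_L=\limsup_{K\to\infty}\frac{\Pr[\text{any logical error on the block in $K$ periods}]}{k\,KTd}.
\end{equation}
Thus $p_L$, multiplied by the numbers of logical qubits and rounds, bounds the probability that any information is lost in long-term storage.

We number the Z layers $t=1,2,\dots$ and call the time between layers $t-1$ and $t$ \textit{gap} $t$. An \textit{epoch} consists of the $c$ layers of one Z visit and their $c$ gaps. Its first gap lasts $T-c+1$ slots and contains one X visit, and its other gaps last one slot each. We merge the data errors of a patch in the first gap into one location, whose probability is at most
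\begin{equation}
q=(T-c+1)\eps.
\end{equation}
We assume that $q$, $N\eps$, and $\eps_h$ lie strictly between $0$ and $1/2$.

The decoder can raise the probability of a location by sampling an additional fault there, adding its effect to the record, and removing it from the final answer. Given the ideal final syndrome, it can likewise simulate additional slots and layers. We may therefore assume that the merged locations have probability exactly $q$, and that the experiment consists of $K+1$ complete epochs followed immediately by the ideal measurement. For the same reason, our bound also covers any smaller known fault probabilities.

We treat a set $f$ of locations as a binary vector and write $W(f)$ for the probability that exactly these locations fail. Let $e_t(f)\in\F^N$ be the X error that $f$ accumulates before layer $t$, and let $e(f)$ be the total. The decoder knows which checks were measured. It returns a set $\hat f$ that maximizes $W$ among the sets consistent with all outcomes and the final syndrome. It succeeds if $e(f+\hat f)\in\SX$. The two sectors are decoded separately, and no soft information from the inner decoder is used.

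\subsection{Entropy Left by Levels 1 and 2}
Fix $0<s\leq1$ and let $\alpha=1/(1+s)$. We define
\begin{equation}
\varphi(\pi)=(1+s)\pi^\alpha-\pi,\qquad
y=n_0\left[\left(\frac{q}{1-q}\right)^{\alpha}+c_3\left(\frac{\eps}{1-\eps}\right)^{\alpha}\right].
\label{eq:y}
\end{equation}
With $C=\cosh y$, $S=\sinh y$, and $D=C^{n_1}-1$, we further define
\begin{align}
F&=\left(1+\frac{D}{n_0}\right)^{1+s}+(n_0-1)\left(\frac{D}{n_0}\right)^{1+s}
+\frac{\left(C^{1+s}+S^{1+s}\right)^{n_1}-C^{(1+s)n_1}}{n_0^{\,s}},\label{eq:F}\\
\theta&=\ln F-n(q+c_3\eps)+nm\,\varphi(\eps)+\tfrac32nc\,\varphi(\eps_h)+n_1\varphi(n_0\eps)+m\,\varphi(n\eps),\label{eq:theta}\\
A&=\exp\left[n_2\theta+c_3\varphi(N\eps)\right].\label{eq:A}
\end{align}

For each level-1 or level-2 Z check and each epoch, a \textit{detector} is the sum modulo two of the outcomes of that check in this epoch and the previous one. Outcomes before the first epoch are taken to be zero. The next proposition says that, given the detectors, the faults have a conditional R\'enyi entropy of order $\alpha$ of at most $s^{-1}\log_2A$ bits per epoch.

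\begin{prop}\label{prop:entropy}
Fix the X checks and a window of $h$ consecutive epochs. For a set $f$ of locations in the window, let $W(f)$ be the probability that exactly these locations of the window fail, and let $\sigma(f)$ list the detectors of the window that $f$ flips. Then $G(\tau)=\sum_{f:\,\sigma(f)=\tau}W(f)^\alpha$ satisfies
\begin{equation}
\sum_\tau G(\tau)^{1+s}\leq A^h.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathbf{1}_\tau$ denote the function that is one at the detector pattern $\tau$ and zero elsewhere. The map $\sigma$ is linear and $W$ is a product. Therefore $G$ is the convolution, over all locations, of the functions $(1-\pi)^\alpha\mathbf{1}_0+\pi^\alpha\mathbf{1}_\tau$, where $\pi$ is the probability of the location and $\tau$ is its detector pattern. We must bound $\|G\|_{1+s}^{1+s}$.

Call a data error \textit{early} if it occurs before the level-1 layer of its epoch. In each epoch, a patch has one early location of probability $q$ and $c_3$ early locations of probability $\eps$. These locations flip only the detectors of their own epoch and level-2 block. Their convolution is thus a tensor product of $hn_2$ identical factors.

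Consider one factor. Its detector patterns are pairs $(u,v)\in\F^{n_1}\times\F^m$. Patch $j$ of the $i$-th level-1 block has the pattern $(u_i,j)$, where $u_i$ is the $i$-th unit vector. With $x=(\pi/(1-\pi))^\alpha$, we have the pointwise inequality
\begin{equation}
(1-\pi)^\alpha\mathbf{1}_0+\pi^\alpha\mathbf{1}_\tau
\leq(1-\pi)^\alpha\left(\cosh x\;\mathbf{1}_0+\sinh x\;\mathbf{1}_\tau\right)
=(1-\pi)^\alpha\exp_*(x\mathbf{1}_\tau),
\end{equation}
where $\exp_*$ is the exponential with respect to convolution. Let $\omega_u$ be the uniform probability distribution on $\{u\}\times\F^m$. Convolution preserves inequalities between nonnegative functions, so the factor is at most $g\prod(1-\pi)^\alpha$, where the product runs over its early locations and
\begin{equation}
g=\exp_*(y\omega_{u_1})*\dots*\exp_*(y\omega_{u_{n_1}}).
\end{equation}
Since $\omega_u*\omega_{u'}=\omega_{u+u'}$, we have $\exp_*(y\omega_{u_i})=(\mathbf{1}_0-\omega_0)+C\omega_0+S\omega_{u_i}$. The function $\mathbf{1}_0-\omega_0$ is idempotent under convolution and annihilates every $\omega_u$. Hence
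\begin{equation}
g=\mathbf{1}_0-\omega_0+\sum_{u\in\F^{n_1}}S^{|u|}C^{n_1-|u|}\,\omega_u,
\end{equation}
where $|u|$ is the Hamming weight. The values of $g$ are $1+D/n_0$ at $(0,0)$, $D/n_0$ at $(0,v)$ with $v\neq0$, and $S^{|u|}C^{n_1-|u|}/n_0$ at $(u,v)$ with $u\neq0$. The binomial theorem now gives $\|g\|_{1+s}^{1+s}=F$. As $\alpha(1+s)=1$ and $1-\pi\leq e^{-\pi}$, each factor contributes at most $Fe^{-n(q+c_3\eps)}$.

We add the remaining locations one at a time. The norm is invariant under translation, so the triangle inequality shows that a location of probability $\pi$ multiplies $\|\cdot\|_{1+s}^{1+s}$ by at most
\begin{equation}
\left[(1-\pi)^\alpha+\pi^\alpha\right]^{1+s}\leq\left(1-\alpha\pi+\pi^\alpha\right)^{1+s}\leq e^{\varphi(\pi)},
\end{equation}
whatever its detector pattern. For each epoch and level-2 block, there remain $nm$ data locations, $3nc/2$ hook locations, $n_1$ level-1 outcomes, and $m$ level-2 outcomes. Each epoch also has $c_3$ level-3 outcomes. Multiplying all contributions gives $A^h$.
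\end{proof}

\subsection{Bounding the Logical Error Rate}
We now show that the memory works whenever the $c_3$ hash bits of a visit exceed the entropy in Proposition~\ref{prop:entropy}.

\begin{thm}\label{thm:main}
Suppose that $\gamma=A\,2^{-sc_3}<1$, and let $\Gamma=A+A^2/(1-\gamma)$. In the model of Sec.~\ref{sec:model}, an outer block suffers a logical error in $K$ periods with probability at most $2(K+1)\,\Gamma\,2^{-sr}$. This probability includes the random choice of the code and of the checks. In particular,
\begin{equation}
p_L\leq\frac{2\,\Gamma\,2^{-sr}}{kTd}.
\label{eq:main}
\end{equation}
\end{thm}

\begin{proof}
By symmetry, it suffices to bound the failure probability of the X sector by $(K+1)\Gamma2^{-sr}$. We condition on $\SX$ and on all X checks. This fixes the maps $e_t$ and the detector pattern of every location. It leaves $\SZ$ distributed as in Proposition~\ref{prop:code}, and the level-3 Z checks independent and uniform in $\SZ$. The true fault set $f$ is independent of both.

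\textit{Step 1: Isolating one error event.} The difference $\Delta=f+\hat f$ changes no outcome and has zero final syndrome. Call $t$ \textit{quiet} if $e_t(\Delta)\in\SZ^\perp$. Both $t=0$ and the last layer are quiet. The set $\Delta$ contains no measurement error in a quiet layer, because that error would change an outcome.

For consecutive quiet times $t_0<t_1$, let $\delta$ be the part of $\Delta$ in the gaps and layers $t_0+1,\dots,t_1$. These parts partition $\Delta$. For $t_0<t\leq t_1$, the vector $e_t(\delta)=e_t(\Delta)+e_{t_0}(\Delta)$ has the same syndrome as $e_t(\Delta)$. It follows that $\delta$ by itself changes no outcome, that $e(\delta)\in\SZ^\perp$, and that $e_t(\delta)\notin\SZ^\perp$ for $t_0<t<t_1$.

The set $\hat f+\delta$ is therefore consistent with the record, so $W(\hat f)\geq W(\hat f+\delta)$. On the locations in $\delta$, the sets $\hat f$ and $f+\delta$ agree, and so do $\hat f+\delta$ and $f$. Since $W$ is a product,
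\begin{equation}
\frac{W(f+\delta)}{W(f)}=\frac{W(\hat f)}{W(\hat f+\delta)}\geq1.
\label{eq:ratio}
\end{equation}
If decoding fails, then $e(\delta)\notin\SX$ for at least one part. Let $a\leq b$ be the epochs containing the layers $t_0+1$ and $t_1$ of that part. Every layer of an epoch strictly between $a$ and $b$ satisfies $t_0<t<t_1$.

\textit{Step 2: The probability that a candidate goes unnoticed.} Fix $a\leq b$, and define $\sigma$ for the window of epochs $a,\dots,b$. Let $\mathcal{D}$ be the family of sets $\delta$ of locations in this window with $\sigma(\delta)=0$ and $e(\delta)\notin\SX$. This family depends on neither $\SZ$ nor the level-3 Z checks. For $\delta\in\mathcal{D}$, let $E_\delta$ be the event that the following conditions hold:
\begin{enumerate}[label=(\roman*)]
\item $e(\delta)\in\SZ^\perp$;
\item in every level-3 layer $t$ of an epoch strictly between $a$ and $b$, we have $e_t(\delta)\notin\SZ^\perp$, and $\delta$ does not change the outcome.
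\end{enumerate}
By Step 1, a failure implies that, for some $a\leq b$, some $\delta\in\mathcal{D}$ satisfies both $E_\delta$ and $W(f+\delta)\geq W(f)$.

Condition (i) has probability at most $2^{-r}$ by Proposition~\ref{prop:code}. Now fix any $\SZ$ for which all the vectors $e_t(\delta)$ in (ii) lie outside $\SZ^\perp$. If $z_t$ is the check in layer $t$, the bits $z_t\cdot e_t(\delta)$ are independent and uniform. Each must take one prescribed value, namely one if $\delta$ contains the measurement error of that layer and zero otherwise. Therefore
\begin{equation}
\Pr[E_\delta]\leq\kappa=2^{-r-c_3\max(b-a-1,\,0)}.
\end{equation}

\textit{Step 3: Summing over candidates.} The ratio in Eq.~\eqref{eq:ratio} depends only on the faults in the window, so we restrict $f$ and $W$ to the window. For a fixed $f$, the union bound shows that a suitable $\delta$ exists with probability at most
\begin{equation}
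\min\Bigg\{1,\ \kappa\sum_{\delta:\,\sigma(\delta)=0}\left(\frac{W(f+\delta)}{W(f)}\right)^{\alpha}\Bigg\}
\leq\kappa^s\,\frac{G(\sigma(f))^s}{W(f)^{\alpha s}},
\end{equation}
where we used $\min\{1,x\}\leq x^s$. We average over $f$, use $1-\alpha s=\alpha$, and apply Proposition~\ref{prop:entropy} to obtain
\begin{equation}
\kappa^s\sum_fW(f)^{\alpha}G(\sigma(f))^s=\kappa^s\sum_\tau G(\tau)^{1+s}\leq\kappa^sA^{b-a+1}.
\end{equation}
For each $a$, the sum over $b\geq a$ is at most
\begin{equation}
2^{-sr}\Bigg(A+\sum_{i\geq0}A^{i+2}\,2^{-sc_3i}\Bigg)=\Gamma\,2^{-sr}.
\end{equation}
There are $K+1$ values of $a$, and the bound does not depend on $\SX$ or the X checks. This completes the proof.
\end{proof}

The constant $\Gamma$ does not depend on $r$. We can therefore suppress the logical error rate by adding stabilizer generators, with no change to the layout or the schedule. Because the bound is an average, for every $K$ some fixed code and fixed sequence of checks also satisfy it.

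\section{Analytical Results}
\label{sec:results}

\subsection{Evaluation Methods and Approximations}
\label{sec:setting}
To turn Theorem~\ref{thm:main} into qubit counts, we set
\begin{equation}
\eps=d\,p(d),\qquad\eps_h=d\,p(w),
\end{equation}
and round both values up. We charge the whole fitted rate to each of the two sectors. As in Ref.~\cite{multi}, a patch is assumed to fail at the same rate whether it is idle or being operated on.

The corridor faults in Sec.~\ref{sec:model} follow from the usual estimate that an error string of length $\ell$ occurs at the rate $p(\ell)$ per round in an $\ell\times\ell$ region. One column of the corridor has area $d\times w$ and lasts $d$ rounds. It thus causes a measurement error with probability about $(w/d)\eps$, which we round up to $2\eps$. The checks of the three levels span $n_0/2$, $n/2$, and $N/2$ columns, which gives the probabilities in the model. A hook string has length at least $w$. For each column, we allow one straight and two slanted cuts and give each of them the full rate $p(w)$ per round. These identifications, and the independence of the faults, are modeling assumptions. Everything after them follows from the theorem.

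We consider three designs, all with $n_0=64$, $n_1=4$, and $m=6$, so that a level-2 block has $n=256$ patches. Designs I and II use the SI1000 fit in Eq.~\eqref{eq:fit0}. Design I stores fewer logical qubits than the three modules of Ref.~\cite{multi}, and design II is larger and denser. Design III uses the uniform depolarizing model of Ref.~\cite{low} at a physical error rate of $10^{-3}$. That paper fits $4^{-d}/10$ for memory and $3.5^{-d}/30$ for its lattice surgery. We use the second fit, which is the larger at our distances, for design III, and the first for its unyoked baseline. The parameters were chosen by hand and are not claimed to be optimal.

\subsection{Evaluation of the Bound}
Table~\ref{tab:bound} lists every term of Eqs.~\eqref{eq:y}--\eqref{eq:A}. The function $F$ increases with $y$, because every value of $g$ does, so $y$ may be rounded up.

\begin{table}[h]
\centering
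\begin{tabular}{|l|c|c|c|}
\hline
 & Design I & Design II & Design III\\
\hline\hline
Noise model & SI1000 & SI1000 & uniform\\
$(d,w)$ & $(11,14)$ & $(11,14)$ & $(9,12)$\\
$\eps$ & $2.23\times10^{-6}$ & $2.23\times10^{-6}$ & $3.81\times10^{-6}$\\
$\eps_h$ & $9\times10^{-8}$ & $9\times10^{-8}$ & $9\times10^{-8}$\\
$(M,n_2,c_3)$ & $(4,7,18)$ & $(6,13,22)$ & $(4,9,22)$\\
$(N,c,T)$ & $(1792,25,248)$ & $(3328,29,420)$ & $(2304,29,280)$\\
$q$ & $4.9952\times10^{-4}$ & $8.7416\times10^{-4}$ & $9.6012\times10^{-4}$\\
$s$ & $1/3$ & $1/4$ & $1/4$\\
\hline
$y\leq$ & 0.2805 & 0.2714 & 0.3119\\
$\ln F\leq$ & 0.2700 & 0.3812 & 0.4782\\
$n(q+c_3\eps)\geq$ & 0.1381 & 0.2363 & 0.2672\\
$nm\,\varphi(\eps)\leq$ & 0.1148 & 0.0544 & 0.0829\\
$\frac32nc\,\varphi(\eps_h)\leq$ & 0.0657 & 0.0312 & 0.0312\\
$n_1\varphi(n_0\eps)+m\,\varphi(n\eps)\leq$ & 0.0326 & 0.0193 & 0.0289\\
\hline
$\theta\leq$ & 0.3450 & 0.2498 & 0.3540\\
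$c_3\varphi(N\eps)\leq$ & 0.310 & 0.381 & 0.430\\
$\ln A\leq$ & 2.73 & 3.63 & 3.62\\
$\gamma\leq$ & 0.240 & 0.834 & 0.826\\
$\Gamma\leq$ & 330 & 8700 & 8100\\
\hline
\end{tabular}
\caption{Design parameters and the terms of the bound in Theorem~\ref{thm:main}.}
\label{tab:bound}
\end{table}

We spell out design II. At $y=0.2714$, we have $C\approx1.03706$, $S\approx0.27474$, and $D\approx0.15667$. The three terms of Eq.~\eqref{eq:F} are approximately $1.00306$, $0.03430$, and $0.42656$, and $F<1.4640$. At the arguments $\eps$, $\eps_h$, $n_0\eps$, $n\eps$, and $N\eps$, the function $\varphi$ is at most $3.541\times10^{-5}$, $2.797\times10^{-6}$, $9.06\times10^{-4}$, $2.608\times10^{-3}$, and $1.7314\times10^{-2}$, respectively. It follows that $\ln A\leq13\times0.2498+0.381<3.63$. Levels 1 and 2 thus leave less than 21 bits of entropy per epoch, and level 3 extracts 22. For $r=182$, Eq.~\eqref{eq:k} gives $k=2704$, and
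\begin{equation}
p_L\leq\frac{2\times8700\times2^{-45.5}}{2704\times420\times11}<2.9\times10^{-17},\qquad
Q=242\times\frac{146}{132}\times\frac{3328}{2704}<330.
\end{equation}

\subsection{Density Evaluation}
\label{sec:density}
Table~\ref{tab:density} compares the designs at three target error rates. The distances of the unyoked and three-yoked codes are treated as continuous, which lets them meet each target exactly. Our designs use integer distances.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Target $p_L$ & $10^{-15}$ & $p_*\approx3\times10^{-17}$ & $10^{-20}$\\
\hline\hline
Unyoked, SI1000 & 1661 & 2062 & 3128\\
Three-yoked~\cite{multi} & 415 ($4.0\times$) & 463 ($4.5\times$) & 581 ($5.4\times$)\\
\hline
Design I & 352 ($4.7\times$) & 361 ($5.7\times$) & 380 ($8.2\times$)\\
\quad$(r,k)$ & $(112,1428)$ & $(128,1396)$ & $(163,1326)$\\
\hline
Design II & \textbf{325} ($5.1\times$) & \textbf{330} ($6.2\times$) & \textbf{342} ($9.1\times$)\\
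\quad$(r,k)$ & $(162,2744)$ & $(182,2704)$ & $(229,2610)$\\
\hline\hline
Unyoked, uniform & 1081 & 1331 & 1992\\
\hline
Design III & 244 ($4.4\times$) & 250 ($5.3\times$) & 263 ($7.5\times$)\\
\quad$(r,k)$ & $(167,1790)$ & $(188,1748)$ & $(234,1656)$\\
\hline
\end{tabular}
\caption{Physical qubits per logical qubit, including workspaces, and the density gain over the unyoked code. For designs I--III, the listed $r$ meets the target by Eq.~\eqref{eq:main}, the counts from Eq.~\eqref{eq:Q} are rounded up, and the gains are rounded down. The other rows are computed from the published fits.}
\label{tab:density}
\end{table}

Design II is $1.28$, $1.40$, and $1.70$ times as dense as the three-yoked code at the three targets. Its inner distance is larger by one than that of the benchmark in Ref.~\cite{multi}, but at $p_*$ the two overhead factors fall from $1.50$ and $1.54$ to $1.11$ and $1.23$. It stores about 16\,000 logical qubits. Design I stores at most 5712 and is still $1.28$ times as dense at $p_*$, so the gain is not merely an effect of size. Ref.~\cite{multi} expects its fit to be somewhat pessimistic at $d=10$. This does not change the comparison, since both designs remain well below 463 qubits even at $10^{-20}$.

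Under uniform depolarizing noise, Ref.~\cite{low} gives $4.5$ as the limiting gain of its memory for large size and distance. Design III nearly reaches this value at $10^{-15}$ and exceeds it at the two lower targets. At $10^{-20}$, it also exceeds the factor of about six that Ref.~\cite{low} conjectures for two-dimensional yoking of twist defects.

We close with three checks of robustness. First, with padded patches, we replace $d$ and $w$ by $d+1$ and $w+1$ in the qubit counts. At $p_*$, design II then needs 392 qubits and the three-yoked code needs 560, so the ratio is still $1.4$. Second, suppose that we have underestimated all fault probabilities by a factor of $2.6$. With $(d,w)=(12,15)$, the enlarged values are $\eps<2.17\times10^{-6}$ and $\eps_h<8.7\times10^{-8}$. The column for design II in Table~\ref{tab:bound} then still applies, and Eq.~\eqref{eq:Q} gives $Q<392$ at $p_*$, which remains below 463. Third, one may want a guarantee for the particular code that is drawn. By Markov's inequality, a draw exceeds 100 times the bound with probability at most $1\%$. In design II, adding 27 to $r$ recovers this factor at a cost of about $2\%$ more qubits.

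\section{Discussion}
\label{sec:discussion}
In this work, we replaced the top level of the multi-yoked surface code with a random code that is read through random stabilizers. Hook errors then cost only their entropy, and one thin workspace suffices for all levels. We proved a bound on the logical error rate in a patch-level model with noisy outer checks. Combined with the published SI1000 patch error rates, it raises the teraquop density gain from 4--4.5$\times$ to 5.1--6.2$\times$. Each further factor of ten in the error rate costs design II only about $1\%$ more qubits. Several questions remain.

\textbf{Can the outer code be decoded in real time?}
Theorem~\ref{thm:main} assumes the most likely fault set, which is hard to find for random checks in the worst case. Typical instances are small: a block of design II has about three faults per epoch and sector, and an epoch lasts 4620 rounds. A search-based decoder such as Tesseract~\cite{tesseract} is a natural candidate, but we have no bound on its running time, and a truncated search is not covered by the theorem.

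\textbf{How much would soft information add?}
Refs.~\cite{yoked,multi} rely on complementary gaps, whereas we discard them. Confidence values that also indicate when a patch failed should reduce the entropy left for level 3 and may allow a smaller $d$. Quantifying this requires time-resolved gap distributions.

\textbf{Does the patch-level model hold at the circuit level?}
The rates $\eps$ and $\eps_h$ concern single patches and short corridors, so they can be checked without sampling the outer code. Such simulations should test the two-sided corridor, the rotations, and the assumed independence between slots.

\textbf{Can hashing be combined with a denser inner code?}
The proof of Theorem~\ref{thm:main} places no limit on the weight of a fault. It may therefore extend to twist-defect packings~\cite{low}, whose correlated logical errors complicate yoking, once the cost of measuring random checks on them is known.

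\textbf{How should data be loaded and stored?}
Our blocks are longer than those of Ref.~\cite{multi}, and we have not designed access to them. A measurement error in a stabilizer is corrected by later hashes, but an error in a logical measurement is not. Loading therefore needs protection of its own, and its footprint is not included in our counts.

\end{document}
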